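\documentclass[12pt,oneside]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\DP}{\mathbf{DP}}
\newcommand{\BS}{\mathbf{BS}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\gp}[1]{\langle #1\rangle}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Col}{Col}

\title{Undecidable equations in finitely presented metabelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask which metabelian groups admit an algorithm that decides whether an equation has a solution. We prove that no finitely presented metabelian group of infinite rank does, even if the input is a single equation in which only one coefficient varies. The same holds for every finitely generated metabelian group that has Krull dimension at least two, or is torsion-free of infinite rank. As an application, systems of equations over a finitely presented solvable linear group of positive characteristic are decidable if and only if the group is virtually abelian.
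\end{abstract}

\maketitle

\section{Introduction}

The \emph{Diophantine problem} $\DP(G)$ of a finitely generated group $G$ asks whether a given finite system of equations with coefficients in $G$ has a solution in $G$. We write $\DP_1(G)$ for its restriction to single equations. Makanin \cite{Mak} showed that $\DP$ is decidable for free groups, and it is also decidable for virtually abelian groups (see \cite{CHR}). By a theorem of Noskov \cite{Nos}, every other finitely generated virtually solvable group has an undecidable first-order theory. It is natural to ask whether this undecidability already appears at the level of equations.

The positive results in this direction concern special kinds of equations. Quadratic equations over the Baumslag-Solitar groups $\BS(1,n)$ are decidable \cite{KLM}, and Mandel and Ushakov \cite{MU} proved that they are $\mathbf{NP}$-complete for $|n|>1$. Quadratic equations are also decidable in the lamplighter group \cite{UW}, and orientable ones in wreath products of finitely generated abelian groups \cite{BDPW}. All these groups are metabelian. The larger aim, stated for instance in \cite{BDPW}, is to determine the metabelian groups for which $\DP$ or $\DP_1$ is decidable. This paper does so for all finitely presented metabelian groups of infinite rank.

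\subsection{Metabelian groups}
Roman'kov \cite{Rom} proved that $\DP_1$ is undecidable in free metabelian groups. More recent undecidability results, for systems, come from two sources. The first is a nilpotent quotient that is not virtually abelian, through the work of Garreta, Miasnikov and Ovchinnikov \cite{GMO} and Koymans and Pagano \cite{KP}. The second is the group $\Z\wr\Z$, treated by Myasnikov and Romanovskii \cite{MR} and by Dong \cite{Dong}, with extensions to other wreath products in \cite{KM,CM}. Dong also constructed an abelian-by-cyclic group in which quadratic equations are undecidable. Single equations can be easier than systems: in the Heisenberg group $\DP_1$ is decidable and $\DP$ is not \cite{DLS}.

A good test case is Baumslag's finitely presented group \cite{Bau}
\[
\mathbf B=\gp{a,s,t\mid [s,t]=[a,a^t]=1,\ a^s=aa^t}\cong\Z[x^{\pm1},(1+x)^{-1}]\rtimes\Z^2,
\]
in which orientable quadratic equations are decidable \cite{BDPW}, together with its quotients $\mathbf B_p$ by the relation $a^p=1$, for $p$ prime. All nilpotent quotients of $\mathbf B_p$ are abelian, and $\mathbf B_p$ does not contain $\Z\wr\Z$. So neither source applies to it.

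\subsection{Main results and outline}
A group has \emph{finite rank} if its finitely generated subgroups can be generated by a bounded number of elements, and \emph{infinite rank} otherwise.

\begin{theorem}\label{th:fp}
Let $G$ be a finitely presented virtually metabelian group of infinite rank. Then $\DP_1(G)$ is undecidable. More precisely, there are an element $t\in G$ and a word $W(x,\bar z)$ with coefficients in $G$ such that no algorithm decides, given $j\in\Z$, whether $W(t^j,\bar z)=1$ has a solution in $G$.
\end{theorem}

\begin{theorem}\label{th:linear}
Let $G$ be a finitely presented virtually solvable group that is linear over a field of positive characteristic. Then $\DP(G)$ is decidable if and only if $G$ is virtually abelian.
\end{theorem}

Both theorems come from a criterion that needs only finite generation. Let $H$ be a metabelian normal subgroup of finite index in $G$, and let $Q=H/H'$. Let $\fp$ be a prime ideal of $\Z Q$ containing the annihilator of the module $H'$. Put $A=\Z Q/\fp$, and let $\Gamma\le A^\times$ be the image of $Q$. We call $(A,\Gamma)$ a \emph{component} of $G$, and write $\rk\Gamma$ for the torsion-free rank of $\Gamma$.

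\begin{theorem}\label{th:main}
Let $G$ be a finitely generated virtually metabelian group with a component $(A,\Gamma)$ such that either
\begin{enumerate}[(a)]
\item $A$ has characteristic $0$ and $\Gamma$ contains a transcendental element, or
\item $A$ has characteristic $p>0$ and $\rk\Gamma\ge2$.
\end{enumerate}
Then there is $t\in G$ with the following property. For every recursively enumerable set $E\subseteq\Z$ there is a word $W(x,\bar z)$ with coefficients in $G$ such that $W(t^j,\bar z)=1$ has a solution in $G$ exactly when $j\in E$.
\end{theorem}

\begin{corollary}\label{co:fg}
Let $G$ be a finitely generated metabelian group. Then $\DP_1(G)$ is undecidable if the ring $\Z[G/G']/\operatorname{Ann}(G')$ has Krull dimension at least $2$, or if $G$ is torsion-free of infinite rank.
\end{corollary}

In particular, single equations are undecidable in $\mathbf B$, in every $\mathbf B_p$, in $\Z\wr\Z$, and in $(\Z/p\Z)\wr\Z^d$ for $d\ge2$.

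These results fall short of a full analogue of Noskov's theorem. Two kinds of infinite components escape Theorem \ref{th:main}: subrings of number fields, and rings of characteristic $p$ with $\rk\Gamma=1$. Thus we prove nothing about groups of finite rank, such as $\BS(1,n)$ and the polycyclic groups. Nor do we settle the case of the lamplighter group, which is listed as open in \cite{CM}.

The main work is in case (b), where $A$ may be the coordinate ring of a curve over a finite field. Every proper quotient of $A$ is then finite, so the integers cannot be read off from a residue ring as they are for $\Z\wr\Z$. Instead we use Weil's estimates for character sums to express that two elements of $\Gamma$ are multiplicatively dependent. Dependence of the vectors $(1,x)$ and $(y,z)$ then says that $z=xy$. This step appears to be new. It uses the definability of powers of Frobenius, an idea familiar from Hilbert's tenth problem in characteristic $p$ \cite{Den79,Phe} and from unit equations \cite{Vol,DM}. Case (a) adapts the expansion at a point used by Denef \cite{Den78} and Dong \cite{Dong}.

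Section \ref{se:prelim} translates ideal membership in a component into an equation over $G$. Cases (a) and (b) of Theorem \ref{th:main} are proved in Sections \ref{se:zero} and \ref{se:p}. The remaining statements are deduced in Section \ref{se:fp}.

\section{Preliminaries}\label{se:prelim}

We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$; longer commutators are left-normed. For an abelian group $\Gamma$, the symbol $\Gamma^e$ denotes the subgroup of $e$-th powers.

\subsection{Enumerable sets}
We use the Davis--Putnam--Robinson--Matiyasevich theorem in the following form.

\begin{theorem}[\cite{Mat}]\label{th:dprm}
For every recursively enumerable $E\subseteq\Z$ there is a finite system of equations of the forms $x_i+x_j=x_k$, $x_ix_j=x_k$ and $x_i=1$ such that $E$ is the set of values of $x_0$ in its integer solutions.
\end{theorem}

\subsection{Components}
Fix a finitely generated group $G$ and a metabelian normal subgroup $H$ of finite index. Put $B=H'$ and $Q=H/B$. Then $B$ is a finitely generated right module over $\Z Q_1$ for every subgroup $Q_1$ of finite index in $Q$.

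It is convenient to allow components $(A,\Gamma)$ defined by such a subgroup. So $A=\Z Q_1/\fp$, where $\fp$ is a prime containing the annihilator of $B$, and $\Gamma$ is the image of $Q_1$. The ring $A$ is generated by $\Gamma$, and $K$ always denotes its field of fractions. The quotient of a component by a prime ideal is again a component.

Call a component \emph{verbal} if there is a word $\vartheta$ whose values in $G$ all lie in $H$, and whose set of values modulo $B$ is exactly $Q_1$.

\begin{lemma}\label{le:verbal}
Let $(A,\Gamma)$ be a component. Every subgroup of finite index in $\Gamma$ contains a subgroup $\Gamma_2$ of finite index that forms a verbal component with the subring it generates.
\end{lemma}

\begin{proof}
Let $Q'\le Q_1$ be the preimage of the given subgroup, and let $e=[G:H][Q:Q']$. For $x\in G$ we have $x^e\in H$ and $x^eB\in Q'$. Let $Q_2$ be the subgroup generated by these cosets. It contains $Q^e$, which has finite index and consists of such cosets. Hence, for some $l$, every element of $Q_2$ is a value of $\vartheta=x_1^e\cdots x_l^e$ modulo $B$. Take the component defined by $Q_2$ and $\fp\cap\Z Q_2$.
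\end{proof}

\begin{lemma}\label{le:lambda}
For every component there is a nonzero $\Z Q_1$-linear map $\lambda\colon B\to A$.
\end{lemma}

\begin{proof}
The prime $\fp$ lies in the support of $B$, so $B\otimes_{\Z Q_1}K\ne0$ by Nakayama's lemma. This gives a nonzero linear map $B\to K$. Since $B$ is finitely generated, we can clear denominators.
\end{proof}

\begin{proposition}\label{pr:equation}
Let $(A,\Gamma)$ be a verbal component with $\Gamma\ne1$. There is a nonzero $c\in A$, and for each $\alpha\in\Gamma$ there is $t\in G$, with the following property. For any $f_0,\dots,f_k\in A[U_0^{\pm1},\dots,U_n^{\pm1}]$ there is a word $W(x,\bar z)$ such that, for all $j\in\Z$, each of these statements implies the next:
\begin{enumerate}[(i)]
\item $f_0(u)\in(f_1(u),\dots,f_k(u))$ for some $u=(\alpha^j,u_1,\dots,u_n)$ with all $u_i\in\Gamma$;
\item $W(t^j,\bar z)=1$ has a solution in $G$;
\item $cf_0(u)\in(f_1(u),\dots,f_k(u))$ for some $u$ of the same form.
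\end{enumerate}
\end{proposition}

\begin{proof}
Let $H_1\le H$ be the preimage of $Q_1$, and let $t\in H_1$ map to $\alpha$. Choose $b\in B$ with $\lambda(b)\ne0$, and $s\in H_1$ whose image $\bar s\in\Gamma$ is not $1$. Put $c=\lambda(b)(\bar s-1)^2$ and $\kappa(y)=[y,s,s]$. For every $y\in G$ we have $[y,s]\in H$, so $\kappa(y)\in B$. For $y\in B$ we have $\kappa(y)=y\cdot(s-1)^2$ in module notation.

Lift the coefficients of the $f_i$ to $\Z Q_1$, and append to the list $f_1,\dots,f_k$ finitely many constants that generate $\fp$. This does not change the ideals in (i) and (iii). Let $\vartheta_1,\dots,\vartheta_n$ be copies of $\vartheta$ in disjoint variables. Given a word $w$ with values in $B$ and a Laurent polynomial $f$, let $w^f$ be the corresponding product of conjugates of powers of $w$. Here $U_0$ is replaced by $x$, each other $U_i$ by $\vartheta_i$, and the elements of $Q_1$ by representatives in $H_1$. When $x=t^j$, the value of $w^f$ is $w\cdot f(h)$, where $h$ is the tuple of images of $t^j,\vartheta_1,\dots,\vartheta_n$ in $Q_1$. Let $W=1$ be the equation
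\[
\kappa(b)^{f_0}=\kappa(y_1)^{f_1}\cdots\kappa(y_k)^{f_k}.
\]
If (i) holds, choose values of the $\vartheta_i$ so that $h$ maps to $u$. Then $f_0(h)=\sum_{i\ge1} r_if_i(h)$ with $r_i\in\Z Q_1$, and $y_i=b\cdot r_i$ is a solution. If (ii) holds, applying $\lambda$ gives $cf_0(u)=\sum_{i\ge1}\lambda(\kappa(y_i))f_i(u)$, where $u$ is the image of $h$.
\end{proof}

\subsection{Character sums}

\begin{theorem}[Weil \cite{Weil}; see also \cite{Del}]\label{th:weil}
Let $X$ be a smooth, projective, geometrically irreducible curve of genus $g$ over $\F_q$. Then $|X(\F_q)|\ge q+1-2g\sqrt q$. Let $\omega$ be a character of $\F_q^\times$ of order $d$, and let $u\in\F_q(X)^\times$ be a function that is not a $d$-th power in $\overline{\F}_q(X)$. If $S$ is a finite Galois-stable set of geometric points containing the zeros and poles of $u$, then
\[
\Big|\sum_{\xi\in X(\F_q)\setminus S}\omega(u(\xi))\Big|\le(2g-2+|S|)\sqrt q .
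\]
\end{theorem}

\section{Undecidability in characteristic zero}\label{se:zero}

Assume (a), and let $x\in\Gamma$ be transcendental. The algebra $A\otimes_{\Z[x]}\Q(x)$ is nonzero and finitely generated over $\Q(x)$, so it maps onto a finite extension of $\Q(x)$. Replacing $A$ by its image and applying Lemma \ref{le:verbal}, we may assume that $(A,\Gamma)$ is verbal and that $K$ has transcendence degree $1$ over $\Q$. Embed the constant field of $K$ in $\C$, and view $K$ as a field of meromorphic functions on a compact Riemann surface $X$. Let $S$ be the finite set of zeros and poles of elements of $\Gamma$, and let $c$ be given by Proposition \ref{pr:equation}.

A nonconstant $\alpha_0\in\Gamma$ takes roots of unity as values at infinitely many points. Choose such a point $\xi\notin S$ at which neither $c$ nor $d\alpha_0$ vanishes, and let $\nu$ be the order of vanishing at $\xi$. The group
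\[
\Gamma_\xi=\{u\in\Gamma:u(\xi)=1\}
\]
contains no constant other than $1$. Its elements are therefore determined by their divisors, and it is free abelian. Some power $\alpha_0^k$ lies in $\Gamma_\xi$, and $\nu(\alpha_0^k-1)=1$. Choose a basis $u_1,\dots,u_n$ of $\Gamma_\xi$ such that $\alpha_0^k$ is a power of $\alpha=u_1$. Then $\nu(\alpha-1)=1$.

For $u\in\Gamma_\xi$, let $L(u)$ be the germ of $\log u$ that vanishes at $\xi$. The next lemma is a special case of a theorem of Ostrowski \cite{Ost}.

\begin{lemma}\label{le:logs}
The germs $L(u_1),\dots,L(u_n)$ are algebraically independent over $\C$.
\end{lemma}

\begin{proof}
Suppose that $P(L(u_1),\dots,L(u_n))=0$. Continuation along a loop around $\eta\in S$ adds $2\pi\sqrt{-1}\operatorname{ord}_\eta(u_i)$ to $L(u_i)$. The divisors of the $u_i$ are linearly independent, so these translation vectors generate a lattice that spans $\C^n$. Evaluating at $\xi$ shows that $P$ vanishes on this lattice. Hence $P=0$.
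\end{proof}

The products $L(u_i)L(u_j)$ span a finite-dimensional space. Choose $J\ge3$ larger than the order at $\xi$ of every nonzero element of that space, and put
\[
\ell(U)=J!\sum_{i=1}^J(-1)^{i-1}(U-1)^i/i\in\Z[U].
\]
For $u\in\Gamma_\xi$, the germ $\ell(u)-J!\,L(u)$ has order greater than $J$. So for $u,v,w\in\Gamma_\xi$ we have
\begin{equation}\label{eq:logs}
\nu\big(\ell(u)\ell(v)-\ell(w)\ell(\alpha)\big)\ge J\iff L(u)L(v)=L(w)L(\alpha).
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:main}(a)]
We encode an integer $x$ by $\alpha^x$, using inequalities of the form $\nu(h)\ge J'$, where $h$ is a Laurent polynomial over $A$ and $J'\le J$.

The inequality $\nu(u-1)\ge1$ defines $\Gamma_\xi$ in $\Gamma$. An element $u\in\Gamma_\xi$ lies in $\gp\alpha$ if and only if $L(u)^2=L(w)L(\alpha)$ for some $w\in\Gamma_\xi$. Indeed, for $u=\alpha^x$ take $w=\alpha^{x^2}$. Conversely, by Lemma \ref{le:logs} the equality forces the linear form $L(u)$ to be divisible by the variable $L(u_1)$. By \eqref{eq:logs}, membership in $\gp\alpha$ is therefore expressible.

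Now let $u=\alpha^x$, $v=\alpha^y$ and $w=\alpha^z$. Then \eqref{eq:logs} expresses $xy=z$, the inequality $\nu(uv-w)\ge2$ expresses $x+y=z$, and $\nu(u-\alpha)\ge2$ expresses $x=1$. By Theorem \ref{th:dprm} we obtain a finite system of inequalities that is solvable in $\Gamma$ with $U_0=\alpha^j$ exactly when $j\in E$. After multiplying by powers of $\alpha-1$, it takes the form $\nu(h_i)\ge J$ for $0\le i<l$. Put
\[
f_0=\sum_{i=0}^{l-1}(\alpha-1)^ih_i^{\,l}.
\]
The nonzero summands have distinct orders modulo $l$, so the system is equivalent to $\nu(f_0)\ge lJ$. Let $f_1,\dots,f_k\in A$ generate the ideal $\{f\in A:\nu(f)\ge lJ\}$. Since $\nu(c)=0$, statements (i) and (iii) of Proposition \ref{pr:equation} are both equivalent to $j\in E$.
\end{proof}

\section{Undecidability in positive characteristic}\label{se:p}

Throughout this section we assume (b).

\subsection{Reduction to a curve}

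\begin{lemma}\label{le:curve}
We may assume that $(A,\Gamma)$ is verbal, that $K$ has transcendence degree $1$ over $\F_p$, and that $K$ has a place at which every element of $\Gamma$ takes the value $1$.
\end{lemma}

\begin{proof}
As $\Gamma$ is infinite, the transcendence degree is positive. If it exceeds $1$, choose algebraically independent $x,y\in\Gamma$. By generic freeness there is a nonzero $f\in\F_p[x,y]$ such that $A[1/f]$ is free over $\F_p[x,y,1/f]$. Choose $j\ge1$ such that $y-x^j-1$ does not divide $f$, and map $\F_p[x,y]$ to $\F_p(x)$ by $y\mapsto x^j+1$. Then $A\otimes_{\F_p[x,y]}\F_p(x)$ is nonzero, so it maps onto a finite extension of $\F_p(x)$. Replace $A$ by its image. The elements $x$ and $x^j+1$ are multiplicatively independent, so still $\rk\Gamma\ge2$.

Now take a place at which all elements of $\Gamma$ are units. Its residue field is finite, so the elements with value $1$ form a subgroup of finite index. Apply Lemma \ref{le:verbal} to that subgroup.
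\end{proof}

We fix the following notation. Let $X$ be the smooth projective curve of $K$ over its constant field, let $g$ be its genus, and let $\overline K=K\overline{\F}_p$. A \emph{point} is an $\overline{\F}_p$-point of $X$. We write $\nu_\xi$ for the order at a point $\xi$, and $\deg f$ for the number of poles of $f$, counted with multiplicity. Let $S$ be the finite set of zeros and poles of elements of $\Gamma$. Elements of $A$ are regular outside $S$, and all proper quotients of $A$ are finite. There is a point $\xi_0\notin S$ with $u(\xi_0)=1$ for all $u\in\Gamma$.

It follows that $\Gamma$ contains no constant other than $1$, so $\dv\colon\Gamma\to\Z^S$ is injective. Let $\gamma_1,\dots,\gamma_n$ be a basis of $\Gamma$. Since $n\ge2$ and principal divisors have degree $0$, we have $|S|\ge3$. The field $K=\F_p(\gamma_1,\dots,\gamma_n)$ is not perfect, so we may assume that $\gamma=\gamma_1$ is not a $p$-th power in $K$. Thus $d\gamma\ne0$. Let $\Sigma$ be the finite set consisting of $S$, the zeros of $d\gamma$, and the zeros of the element $c$ from Proposition \ref{pr:equation}.

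\begin{lemma}\label{le:zeros}
There is a constant $C_0$ such that, for every $v\in\Gamma$, the function $\gamma v^p-1$ is nonzero and has at least $p\deg v-C_0$ distinct zeros outside $\Sigma$.
\end{lemma}

\begin{proof}
The function $\gamma v^p$ is not a $p$-th power, so it is nonconstant. Hence $\gamma v^p-1$ has $\deg(\gamma v^p)\ge p\deg v-\deg\gamma$ zeros with multiplicity. Its differential is $\gamma v^p\,d\gamma/\gamma$, so a zero $\xi$ has multiplicity at most $1+\nu_\xi(d\gamma/\gamma)$. This bound does not depend on $v$, and it equals $1$ outside $\Sigma$.
\end{proof}

\subsection{Systems of conditions}
A \emph{condition} is an expression $f_0\in(f_1,\dots,f_k)$, where $k\ge0$ and the $f_i$ are Laurent polynomials over $A$ in variables that range over $\Gamma$. It holds \emph{strongly} at $u$ if $f_0(u)$ lies in the ideal of $A$ generated by $f_1(u),\dots,f_k(u)$. It holds \emph{weakly} at $u$ if
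\[
\nu_\xi(f_0(u))\ge\min_{1\le i\le k}\nu_\xi(f_i(u))\qquad\text{for all }\xi\notin\Sigma .
\]
For $k=0$ both notions mean $f_0(u)=0$, and we call the condition an \emph{equation}. A finite system of conditions is \emph{regular} if, in each condition with $k\ge1$, we have $f_1(u)\ne0$ for all values of the variables.

The next proposition rests on the standard use of a $p$-basis to merge several relations into one.

\begin{proposition}\label{pr:merge}
For every regular system there are Laurent polynomials $f_0,\dots,f_k$ in the same variables with the following properties. If the system holds strongly at $u$, then $f_0(u)\in(f_1(u),\dots,f_k(u))$. If $cf_0(u)\in(f_1(u),\dots,f_k(u))$, then the system holds weakly at $u$.
\end{proposition}

\begin{proof}
We first remove the equations. Given $h(U_1,\dots,U_r)$, there is a constant $C_h$ such that $h(u)$, if nonzero, has at most $C_h(1+\sum\deg u_i)$ zeros. Put
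\[
f=(\gamma^{pM+1}-1)\prod_{i=1}^r(\gamma U_i^{pM}-1).
\]
By Lemma \ref{le:zeros}, $f(u)$ is nonzero and has at least $pM(1+\sum\deg u_i)-(r+1)C_0$ zeros outside $\Sigma$, counted with multiplicity. So for a large fixed $M$, the condition $h\in(f)$ holds weakly, or strongly, exactly when $h(u)=0$.

We may now write the system as $h_j\in I_j$, where each $I_j$ is a list of polynomials whose first member never vanishes. Let $F_1,\dots,F_k$ be all products that take one member from each list. Let $D_0,\dots,D_{l-1}$ be all products of some $h_j$ with one member from each list $I_i$, $i\ne j$. Choose a power $P\ge l$ of $p$, and put
\[
f_0=\sum_{i=0}^{l-1}\gamma^iD_i^P,\qquad f_i=F_i^P\quad(1\le i\le k).
\]
If the system holds strongly at $u$, then each $D_i(u)$ lies in $(F_1(u),\dots,F_k(u))$. The first claim follows on taking $P$-th powers.

For the second claim, fix $\xi\notin\Sigma$ and omit $u$ from the notation. Let $\mu_j<\infty$ be the least order at $\xi$ of a member of $I_j$, and let $\mu=\sum\mu_j$. Since $c(\xi)\ne0$, we have $\nu_\xi(f_0)\ge P\mu$. Suppose that $\rho=\min\nu_\xi(D_i)$ is less than $\mu$. The function $\tau=\gamma-\gamma(\xi)$ is a local parameter at $\xi$. Write $D_i\equiv a_i\tau^\rho\pmod{\tau^{\rho+1}}$ with constants $a_i$, not all zero. Then
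\[
f_0\equiv\tau^{P\rho}\sum_{i=0}^{l-1}a_i^P(\tau+\gamma(\xi))^i\pmod{\tau^{P(\rho+1)}}.
\]
The sum is a nonzero polynomial in $\tau$ of degree less than $P$. Hence $\nu_\xi(f_0)<P(\rho+1)\le P\mu$, a contradiction. So $\nu_\xi(D_i)\ge\mu$ for all $i$, which gives $\nu_\xi(h_j)\ge\mu_j$ for all $j$.
\end{proof}

\subsection{Powers of Frobenius}

\begin{lemma}\label{le:frob}
There is a prime $N\ne p$ with the following property. If $\varphi$ is a ring endomorphism of $A$ and $\varphi(\gamma_i)\in\gamma_i\Gamma^N$ for all $i$, then $\varphi$ is the map $x\mapsto x^{p^k}$ for some $k\ge0$.
\end{lemma}

\begin{proof}
Take a prime $\ell$ larger than $p$, than $|S|$, and than all the numbers $2|\nu_\xi(\gamma_i)|$. Let $N$ be a prime factor of $(p^\ell-1)/(p-1)$. Then $p$ has order $\ell$ modulo $N$, so $N>\ell$.

We have $\varphi(\Gamma)\subseteq\Gamma$ and $\varphi(\gamma)\ne1$. So $\varphi$ has infinite image, is injective, and extends to $K$. Let $k$ be maximal with $\varphi(K)\subseteq K^{p^k}$, and write $\varphi(x)=\sigma(x)^{p^k}$. Since $\sigma(K)\not\subseteq K^p$, the extension $K/\sigma(K)$ is finite and separable. Extend $\sigma$ to an embedding of $\overline K$ in itself that maps $\overline{\F}_p$ onto itself, and let $d=[\overline K:\sigma(\overline K)]$. Define a map $\pi$ on points by $\nu_\xi\circ\sigma=e_\xi\nu_{\pi(\xi)}$, where $e_\xi$ is the ramification index. Then
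\begin{equation}\label{eq:val}
\nu_\xi(\varphi(u))=p^ke_\xi\,\nu_{\pi(\xi)}(u)\qquad(u\in\Gamma).
\end{equation}
As $\varphi(u)\in\Gamma$, this shows that $\pi^{-1}(S)\subseteq S$. The Riemann--Hurwitz formula gives
\[
2g-2\ge d(2g-2)+\sum_{\xi\in\pi^{-1}(S)}(e_\xi-1)\ge d(2g-2)+d|S|-|S|.
\]
Since $2g-2+|S|>0$, we get $d=1$. Hence all $e_\xi$ equal $1$, and $\pi$ permutes $S$.

By \eqref{eq:val} and the hypothesis, $\nu_\xi(\gamma_i)\equiv p^k\nu_{\pi(\xi)}(\gamma_i)\pmod N$ for $\xi\in S$. Start at a zero of $\gamma$ and apply this $|S|!$ times. We obtain $p^{k\cdot|S|!}\equiv1\pmod N$, so $\ell\mid k$ and $p^k\equiv1\pmod N$. By the size of $N$, it follows that $\nu_\xi(\gamma_i)=\nu_{\pi(\xi)}(\gamma_i)$. Now \eqref{eq:val} says that $\dv\varphi(\gamma_i)=\dv\gamma_i^{p^k}$. Thus $\varphi(\gamma_i)=\gamma_i^{p^k}$ for all $i$.
\end{proof}

Fix an integer $m\ge2n+2$ that is prime to $p$. Fix a power $q_*$ of $p$ such that $X$ and $\xi_0$ are defined over $\F_{q_*}$ and $q_*\equiv1\pmod{mN}$. We also take $q_*$ larger than finitely many bounds that appear below. These depend only on $A$, $\Gamma$, the chosen basis, $\Sigma$ and $m$.

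Let $P_1,\dots,P_l$ generate the ideal of Laurent polynomial relations among $\gamma_1,\dots,\gamma_n$ over $\F_p$. To \emph{introduce a Frobenius variable $q$} in a system means to add new variables $Y_1,\dots,Y_n$ and the equations
\begin{equation}\label{eq:frob}
P_j(\gamma_1Y_1^{q_*-1},\dots,\gamma_nY_n^{q_*-1})=0\qquad(1\le j\le l),
\end{equation}
and to write $\gamma_i^q$ for the monomial $(\gamma_iY_i^{q_*-1})^{q_*}$.

The equations say that $\gamma_i\mapsto\gamma_iY_i^{q_*-1}$ defines an endomorphism of $A$. By Lemma \ref{le:frob}, the endomorphisms obtained are exactly the maps $x\mapsto x^{p^k}$ with $q_*-1\mid p^k-1$. So on the solutions of \eqref{eq:frob} the notation has its literal meaning, and $q$ ranges over $q_*,q_*^2,q_*^3,\dots$.

If $b$ is an affine form in Frobenius variables with integer coefficients, then $\gamma_i^b$ denotes the corresponding monomial. Even where \eqref{eq:frob} fails, the monomial $\gamma_i^q$ is a $p$-th power. Therefore
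\begin{equation}\label{eq:nonzero}
\gamma_i^b-1\text{ never vanishes if the constant term of $b$ is prime to $p$.}
\end{equation}

\subsection{Subgroup membership}
If $w\in\gp{v_1,\dots,v_l}\le\Gamma$, then the condition
\begin{equation}\label{eq:member}
w-1\in(v_1-1,\dots,v_l-1)
\end{equation}
holds strongly. We need two partial converses. Both use only the following consequence of \eqref{eq:member} holding weakly: at every point outside $\Sigma$ where all $v_i$ equal $1$, so does $w$.

\begin{lemma}\label{le:divides}
Let $e\ge q_*-1$ be prime to $p$, and let $b\in\Z$. If $\gamma^b-1\in(\gamma^e-1)$ holds weakly, then $e\mid b$.
\end{lemma}

\begin{proof}
There is a point at which $\gamma$ is a primitive $e$-th root of unity. It lies outside $\Sigma$, because $q_*-1$ exceeds the orders of the finitely many roots of unity in $\gamma(\Sigma)$.
\end{proof}

\begin{lemma}\label{le:member}
Put $C=6(g+|\Sigma|)$. Let $q'$ be a power of $q_*$, and let $v_1,\dots,v_l,w\in\Gamma$. Let $d\ge1$ satisfy $Cd^l<\sqrt{q'}$ and $v_i^d\in\Gamma^{q'-1}$ for all $i$. If \eqref{eq:member} holds weakly, then
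\[
\dv w\in\Z\dv v_1+\dots+\Z\dv v_l+(q'-1)\Z^S .
\]
\end{lemma}

\begin{proof}
Let $X'=X(\F_{q'})\setminus\Sigma$ and $R=2(g+|\Sigma|)\sqrt{q'}$. Fix a faithful character $\omega$ of $\F_{q'}^\times$, and put $T(u)=\sum_{\xi\in X'}\omega(u(\xi))$ for $u\in\Gamma$. By Theorem \ref{th:weil}, we have $|X'|\ge q'-R$, and $|T(u)|\le R$ unless $u$ is a $(q'-1)$-th power in $\overline K$.

In the excluded case $T(u)=|X'|$. Indeed, Hilbert's Theorem 90 gives $u=bf^{q'-1}$ with $f\in\F_{q'}(X)$ and $b\in\F_{q'}^\times$. So $u$ takes the value $b$ on all of $X(\F_{q'})\setminus S$, and $b=u(\xi_0)=1$.

Let $u$ run through the $d^l$ products $v_1^{j_1}\cdots v_l^{j_l}$ with $0\le j_i<d$, counted with repetition. For $\xi\in X'$ we have $v_i(\xi)^d=1$. Hence $\sum_u\omega(u(\xi))$ vanishes unless all $v_i(\xi)$ equal $1$, in which case $w(\xi)=1$. It follows that
\[
\sum_uT(uw)=\sum_uT(u).
\]
The real part of the right side is at least $q'-R-d^lR$. If the conclusion fails, then no $uw$ is a $(q'-1)$-th power, and the left side has absolute value at most $d^lR$. This gives $q'\le3d^lR=Cd^l\sqrt{q'}$, contrary to the hypothesis.
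\end{proof}

\subsection{Multiplicative dependence}
We would like to apply Lemma \ref{le:member} to the condition $w-1\in(v-1)$. However, the order of $v$ modulo $\Gamma^{q'-1}$ is too large. We therefore work over $\F_{q^m}$, and replace $v$ and $w$ by elements whose values there are the norms, down to $\F_q$, of the values of $v$ and $w$.

\begin{proposition}\label{pr:col}
Let $v$ and $w$ be Laurent monomials with coefficients in $\Gamma$, and suppose that no value of $v$ lies in $\Gamma^p$. There is a regular system $\Col(v,w)$, in the variables of $v,w$ and auxiliary variables, such that for all values of $v$ and $w$:
\begin{enumerate}[(i)]
\item if $w\in\gp v$, then $\Col(v,w)$ holds strongly for some values of the auxiliary variables;
\item if $\Col(v,w)$ holds weakly for some values of the auxiliary variables, then $v$ and $w$ are multiplicatively dependent.
\end{enumerate}
\end{proposition}

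\begin{proof}
Introduce Frobenius variables $s,r,q,q_2,\dots,q_{m-1}$ and two further variables $Y$ and $\tilde w$. Put $\tilde v=vY^p$ and $a=1+q+q_2+\dots+q_{m-1}$. The system consists of the equations \eqref{eq:frob} for the Frobenius variables, together with
\begin{align}
\gamma^r-\gamma^s&\in\big((\gamma v^p-1)(\gamma w^p-1)\big),\tag{C1}\\
\gamma^{r-1}-1&\in(\gamma^{m(s-1)}-1),\qquad \gamma^{q-1}-1\in(\gamma^{m(r-1)}-1),\tag{C2}\\
\gamma^{q_j-1-j(q-1)}-1&\in(\gamma^{m(q-1)}-1)\qquad(2\le j<m),\tag{C3}\\
\tilde vv^{-m}-1,\ \ \tilde ww^{-m}-1&\in(\gamma_1^{q-1}-1,\dots,\gamma_n^{q-1}-1),\tag{C4}\\
\tilde v-1&\in(\gamma_1^a-1,\dots,\gamma_n^a-1),\tag{C5}\\
\tilde w-1&\in(\tilde v-1).\tag{C6}
\end{align}
It is regular by Lemma \ref{le:zeros}, by \eqref{eq:nonzero}, and because $\tilde v\notin\Gamma^p$.

\smallskip
(i) The quotient of $A$ by the ideal in (C1) is finite, so some iterate of the map $x\mapsto x^{q_*}$ on it is idempotent. Let that iterate be $x\mapsto x^s$, and put
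\[
r=s^m,\qquad q=r^m,\qquad q_j=q^j,\qquad\tilde v=v^a,\qquad\tilde w=w^a.
\]
This value of $\tilde v$ is allowed because $a\equiv1\pmod p$. Condition (C1) holds by the choice of $s$. Since $s$, $r$ and $q$ are $1$ modulo $m$, we have
\[
m(s-1)\mid r-1,\qquad m(r-1)\mid q-1,\qquad m(q-1)\mid q^j-1-j(q-1).
\]
Also $a\equiv m\pmod{q-1}$, $\tilde v\in\Gamma^a$ and $\tilde w\in\gp{\tilde v}$. So (C2)--(C6) are instances of \eqref{eq:member} that hold strongly.

\smallskip
(ii) Suppose that the system holds weakly. We proceed in three steps.

\emph{Step 1: $q$ is large compared with $v$ and $w$.}
By (C2) and Lemma \ref{le:divides}, $m(s-1)\mid r-1$ and $m(r-1)\mid q-1$. The first relation gives $r>s$. The second gives $q=r^i$ with $i\equiv(q-1)/(r-1)\equiv0\pmod m$, so $q\ge r^m$. By (C1), the zeros of $\gamma v^p-1$ and $\gamma w^p-1$ outside $\Sigma$ are among the at most $r\deg\gamma$ zeros of $\gamma^{r-s}-1$. By Lemma \ref{le:zeros}, all entries of $\dv v$ and $\dv w$ therefore have absolute value at most $C_1r$, where $C_1=\deg\gamma+C_0$.

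\emph{Step 2: the exponent $a$ acts as a norm.}
By (C3) and Lemma \ref{le:divides}, $q_j=q^i$ for some $i\equiv j\pmod m$. Thus $q_j\equiv q^j\pmod{q^m-1}$, and $a$ is a multiple of $(q^m-1)/(q-1)$.

\emph{Step 3: three applications of Lemma \ref{le:member}.}
Apply the lemma to (C4), with $q'=q$ and $d=1$. We get
\begin{equation}\label{eq:cong}
\dv\tilde v\equiv m\dv v,\qquad\dv\tilde w\equiv m\dv w\pmod{q-1}.
\end{equation}
Next apply it to (C5), with $q'=q^m$ and $d=q-1$. This is allowed by Step 2 and because $Cq^n<q^{m/2}$. It shows that $\dv\tilde v$ is divisible by $(q^m-1)/(q-1)$. Let $e$ be the exponent of the torsion subgroup of $\Z^S/\dv\Gamma$. Since $\dv$ is injective, $\tilde v^{\,e(q-1)}\in\Gamma^{q^m-1}$.

Finally apply the lemma to (C6), with $q'=q^m$ and $d=e(q-1)$, noting that $Ceq<q^{m/2}$. We get $\dv\tilde w\equiv y\dv\tilde v\pmod{q^m-1}$ for some $y\in\Z$. With \eqref{eq:cong}, this gives
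\[
m\dv w\equiv ym\dv v\pmod{q-1}.
\]
Hence $q-1$ divides $m\Delta$ for every $2\times2$ minor $\Delta$ of the matrix with rows $\dv v$ and $\dv w$. By Step 1 and the size of $q_*$,
\[
|m\Delta|\le2mC_1^2r^2<r^m-1\le q-1 .
\]
So all these minors vanish, and $v$ and $w$ are multiplicatively dependent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(b)]
Take the system for $E$ from Theorem \ref{th:dprm}. For each unknown $x_i$ introduce variables $Y_i,Z_i$, and put $u_i=Y_i^p$ and $v_i=Z_i^p$. Impose
\[
\Col(\gamma_1,u_i),\qquad\Col(\gamma_2,v_i),\qquad\Col(\gamma_1\gamma_2,u_iv_i),
\]
with new auxiliary variables each time. By Proposition \ref{pr:col}, these systems can hold weakly only if $u_i=\gamma_1^{px_i}$ and $v_i=\gamma_2^{px_i}$ for some $x_i\in\Z$. For all such values they can be made to hold strongly.

Translate $x_i+x_j=x_k$ into the equation $u_iu_j-u_k=0$, and $x_i=1$ into $u_i-\gamma_1^p=0$. Translate $x_ix_j=x_k$ into $\Col(\gamma_1v_i,\,u_jv_k^p)$. The two arguments here are
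\[
\gamma_1\gamma_2^{px_i}\qquad\text{and}\qquad\gamma_1^{px_j}\gamma_2^{p^2x_k}.
\]
They are dependent only if $x_k=x_ix_j$, and in that case the second is a power of the first. Finally, add the equation $U_0-u_0=0$.

In each use of $\Col$, the first argument is never a $p$-th power in $\Gamma$, so we have a regular system. Put $\alpha=\gamma_1^p$. If $j\in E$, the system holds strongly at some tuple with $U_0=\alpha^j$. If it holds weakly at such a tuple, then $j\in E$. Propositions \ref{pr:merge} and \ref{pr:equation} now give the required element $t$ and word $W$.
\end{proof}

\section{Finitely presented groups}\label{se:fp}

We use two results of Bieri and Strebel \cite{BS}.

\begin{theorem}\label{th:bs}
\begin{enumerate}[(i)]
\item Let $H$ be a finitely presented metabelian group, $Q=H/H'$, and $\chi\colon Q\to\mathbb R$ a nonzero homomorphism. Put $Q_\chi=\{x\in Q:\chi(x)\ge0\}$. Then $H'$ is finitely generated over at least one of the monoid rings $\Z Q_\chi$ and $\Z Q_{-\chi}$.
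\item Every metabelian quotient of a finitely presented solvable group is finitely presented.
\end{enumerate}
\end{theorem}

\subsection{Metabelian groups of infinite rank}
The module $B=H'$ has a finite filtration whose factors are of the form $\Z Q/\fp$ with $\fp$ prime. Each of these factors is the ring of a component.

\begin{proof}[Proof of Theorem \ref{th:fp}]
Finite rank is preserved by extensions, so some factor $A$ of the filtration has an additive group of infinite rank. Thus $A$ is neither finite nor contained in a number field. If $A$ has characteristic $0$, then Theorem \ref{th:main}(a) applies.

Suppose that $A$ has characteristic $p$. Then $\rk\Gamma\ge1$, and we claim that $\rk\Gamma\ge2$. Otherwise $\Gamma$ contains an infinite cyclic subgroup $\gp x$ of finite index, and $K$ is a finite extension of $\F_p(x)$. Choose valuations $\nu_+$ and $\nu_-$ of $K$ with $\nu_+(x)>0>\nu_-(x)$. They induce nonzero homomorphisms $Q\to\mathbb R$, each a negative multiple of the other. The group $H$ is finitely presented. So by Theorem \ref{th:bs}(i), for one of the two valuations $\nu$, the module $B$ is finitely generated over the monoid of elements of $Q$ on which $\nu\ge0$. Then $\nu$ is bounded below on $\lambda(B)$, where $\lambda$ is given by Lemma \ref{le:lambda}. This is impossible, since $\lambda(B)$ is nonzero and closed under multiplication by $x^{\pm1}$. So Theorem \ref{th:main}(b) applies.

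In both cases, take for $E$ a recursively enumerable set that is not recursive.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:fg}]
Take $H=G$. Under the first hypothesis, some component has Krull dimension at least $2$. In characteristic $0$ it is not contained in a number field. In characteristic $p$ it has transcendence degree at least $2$, so $\rk\Gamma\ge2$.

Under the second hypothesis, $B\otimes\Q$ is infinite-dimensional. Hence some factor of the filtration has characteristic $0$ and is not contained in a number field. In every case Theorem \ref{th:main} applies.
\end{proof}

\subsection{Linear groups}

\begin{proof}[Proof of Theorem \ref{th:linear}]
Finitely generated virtually abelian groups have decidable $\DP$ \cite{CHR}. Suppose that $G$ is not virtually abelian, and give it the Zariski topology. Its identity component $H$ is a solvable normal subgroup of finite index. By the Lie--Kolchin theorem, $U=H'$ is unipotent. Hence $U$ has finite exponent and is nilpotent, of some class $k\ge1$.

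Define $Z_0=1$ and
\[
Z_{i+1}=\{x\in G:[x,y]\in Z_i\text{ for all }y\in U\}.
\]
These are closed normal subgroups of $G$, and the groups $Z_i\cap U$ form the upper central series of $U$. Put $Z=Z_{k-1}$, so that $U'\le Z$ and $U\not\le Z$. The Zariski topology is Noetherian, so in the definition of each $Z_{i+1}$ finitely many $y$ suffice. Thus there is a finite set $Y\subseteq U$ such that
\begin{equation}\label{eq:Z}
x\in Z\iff[x,y_1,\dots,y_{k-1}]=1\text{ for all }y_1,\dots,y_{k-1}\in Y.
\end{equation}

We claim that $UZ/Z$ is infinite. Otherwise $U$ is a finite disjoint union of closed cosets of $U\cap Z$. For $h\in H$, the continuous map $x\mapsto[x,h]$ sends the connected set $H$ into one of these cosets, namely $U\cap Z$ itself. This gives $U\le Z$, a contradiction.

So $HZ/Z$ is metabelian, and its derived subgroup is an infinite abelian group of finite exponent. It therefore has infinite rank. It is finitely presented by Theorem \ref{th:bs}(ii), and it has finite index in $G/Z$. By Theorem \ref{th:fp}, $\DP_1(G/Z)$ is undecidable. Substituting a word for $x$ in \eqref{eq:Z} turns each equation over $G/Z$ into a finite system over $G$ that is solvable exactly when the equation is. Hence $\DP(G)$ is undecidable.
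\end{proof}

\end{document}
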